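\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}
\title{CONDUCTANCE OF INTERACTING WIRES\\ THAT DO NOT CONSERVE CHIRAL CHARGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small We study an interacting $N$-channel wire between non-interacting leads when the numbers of right- and left-moving electrons are not separately conserved. For a parabolic band with spin and a short-range interaction of strength $U$, we prove that the long-time current differs from $Ne^2V/h$ by at most $C(U^{3/2}+T^2)$ in Fermi units, with $C$ independent of the wire length. For a linear spectrum and interactions of any strength, we find sharp bounds on the conductance $g$ (in units of $e^2/h$) at all temperatures and voltages. For momentum-conserving processes they read $(\sum k_i)^2/\sum k_i^2\le g\le N$, where $k_i$ are the Fermi momenta. We also classify the conductances of wires with pinned phases: every rational number in $[0,N]$ occurs if and only if $N\ge5$.}

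\section{Introduction}
A ballistic wire with $N$ channels of free electrons has conductance $g=N$ in units of $e^2/h$. (We count spin orientations as channels.) In a Luttinger liquid (LL) with parameter $K$, the value $NK$ was once expected \cite{KF}. Maslov and Stone \cite{MS}, Safi and Schulz, and Ponomarenko \cite{SSP} showed that non-interacting leads restore $g=N$, as found in experiment \cite{Tarucha}. Alekseev, Cheianov and Fr\"ohlich \cite{ACF} traced this to the conservation of the chiral charge, the number of right movers minus the number of left movers.

A real wire has no such conservation law, even without impurities. With band curvature, collisions carry holes through the bottom of the band \cite{Lunde}. With several subbands, electrons can be reflected in groups at the Fermi level \cite{OSS,SO}. The second mechanism has been proposed \cite{SO} to explain fractional plateaus seen at zero magnetic field, among which are $g=1/6$, $2/5$ and $1/2$ \cite{Kumar}.

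In this paper we find what remains of the quantization when such processes are kept to all orders. Our first result concerns a linear spectrum and interactions of arbitrary strength. We bound $g$ using only the list of allowed processes. If the Fermi points are $\pm k_i$, with $k_i>0$, and the processes conserve momentum, then
\begin{equation}
1\le\frac{(\sum_i k_i)^2}{\sum_i k_i^2}\le g\le N
\label{res1}
\end{equation}
at every temperature $T$, voltage $V$ and wire length $L$. Our second result is that the general lower bound is reached when the processes pin their phases. We determine which fractions arise in this way for each $N$.

The third result uses neither a linear spectrum nor bosonization. For a spin-degenerate parabolic band and a short-range interaction of dimensionless strength $U$, we prove that
\begin{equation}
\Big|I-N\frac{e^2}{h}V\Big|\le C\,\frac{eE_F}{h}\Big[U^{3/2}+(T/E_F)^2\Big],
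\label{res2}
\end{equation}
where $C$ does not depend on $L$. The contacts need not be adiabatic. Since $K-1$ is of first order in $U$, this establishes the absence of the LL renormalization in a microscopic, non-integrable wire, for $\sqrt U\ll eV/E_F\ll1$ and low $T$.

The reason for Eq.~(\ref{res2}) is Landau's argument for superfluidity \cite{Landau}. Reflecting one electron releases an energy $eV$ but leaves a momentum $2k_F$ to be disposed of. Excitations carrying this momentum would cost an energy of order $E_F$. The momentum must therefore go to the contacts, and there are only two of these however long the wire is.

Momentum and energy balance were applied to long wires by Rech, Micklitz and Matveev \cite{RMM} and by Matveev and Andreev \cite{MA}, within kinetic theory. We borrow that idea, but make no assumption about the state inside the wire. Earlier rigorous work known to us treats the exactly solvable Luttinger model \cite{LLMM}, or constructs the steady state by an expansion whose range of validity in $U$ shrinks as $L$ grows \cite{JOP}. Bounds based on positive dissipation are familiar for quantum Hall junctions \cite{WCH}. The pinning calculation follows Refs.~\cite{OSS,SO}, where the two-channel fractions were found; projection formulas for many channels appear in Ref.~\cite{Yur}. What we add to these is the proof that the pinned value bounds the conductance at every coupling, and the classification for all $N$.

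Section II derives the bounds for a linear spectrum. Section III shows that they are sharp and classifies the plateaus. Section IV, which can be read independently, proves Eq.~(\ref{res2}). Section V discusses the results and their limits. We set $\hbar=e=k_B=1$, so that $g=2\pi I/V$.

\section{Linear spectrum: bounds on the conductance}
Consider $2N$ branches $a$ with directions $s_a=\pm1$, speeds $v_a$ and electron numbers $N_a$. There are $N$ branches of each direction. The Hamiltonian is
\begin{equation}
H=H_0+W,\qquad H_0=-i\sum_a s_av_a\int dx\,\psi_a^\dagger\partial_x\psi_a .
\end{equation}
Here $W$ is any Hermitian, charge-conserving sum of products of smoothly smeared electron operators in the wire, $0\le x\le L$. The smearing is the ultraviolet cutoff and makes $\|W\|$ finite. There is no restriction on the strength of $W$.

Each term of $W$ changes $(N_1,\dots,N_{2N})$ by an integer vector $\ell$. Let $\mathcal L\subset\mathbb R^{2N}$ be the span of these vectors and $\Pi$ the orthogonal projector onto it. We also define the vector $\chi_a=s_a/2$.

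The reservoirs set the chemical potentials $\mu_a=V\chi_a$, with $V>0$. We start from the Gibbs state of $\mathcal K=H_0-\sum_a\mu_aN_a$ at temperature $T\ge0$ and evolve it with $H$ for a time $t$. Let $tr_a$ be the mean change of $N_a$. The combination $\sum_aq_aN_a$ is conserved for every $q\perp\mathcal L$, so $r\in\mathcal L$. At long times the average current is
\begin{equation}
I=\frac{NV}{2\pi}+\chi\cdot r .
\label{cur}
\end{equation}
We do not assume that $r$ converges; what follows holds for each of its limit points.

No unitary operation can lower $\langle\mathcal K\rangle$ from its value in the Gibbs state \cite{PW}. We apply this to the time evolution followed by a gauge transformation. The evolution conserves $H$, so it changes $\langle\mathcal K\rangle$ by at most $2\|W\|-tV\chi\cdot r$. It leaves an excess density $\delta\rho_a(x)$, of integral $tr_a$, which causality confines to a window of length $L+v_at$.

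The transformation $\psi_a\to e^{i\varphi_a(x)}\psi_a$, with $\varphi_a$ of compact support, changes $\langle\mathcal K\rangle$ further by
\begin{equation}
\sum_a\int dx\Big[s_av_a\varphi_a'\,\delta\rho_a+\frac{v_a}{4\pi}(\varphi_a')^2\Big].
\end{equation}
Take $s_av_a\varphi_a'$ equal to a constant $\nu_a$ in the window. Outside it, let $\varphi_a$ return to zero so slowly that the cost is arbitrarily small. Then, for all $\nu_a$,
\begin{equation}
2\|W\|-tV\chi\cdot r+t\,\nu\cdot r+\sum_a\frac{\nu_a^2}{4\pi}\Big(t+\frac{L}{v_a}\Big)\ge0 .
\end{equation}
Minimizing over $\nu_a$ gives
\begin{equation}
\pi\sum_a\frac{r_a^2}{1+L/v_at}+V\chi\cdot r\le\frac{2\|W\|}{t}.
\end{equation}
Hence $r$ stays bounded as $t\to\infty$. Since $r\in\mathcal L$, its limit points obey
\begin{equation}
\pi|r|^2\le-V\chi\cdot r\le V|\Pi\chi|\,|r| .
\end{equation}
It follows that $|r|\le V|\Pi\chi|/\pi$ and $0\le-\chi\cdot r\le V|\Pi\chi|^2/\pi$. Equation (\ref{cur}) now shows that {\it for any $W$, $T$, $V$ and $L$,}
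\begin{equation}
N-2|\Pi\chi|^2\le g\le N .
\label{bound}
\end{equation}

If the chiral charge is conserved, $\Pi\chi=0$ and the interval shrinks to the value found in Refs.~\cite{MS,SSP}. Suppose instead that only momentum is conserved. This means that every $\ell$ is orthogonal to $k=(k_1,\dots,k_N,-k_1,\dots,-k_N)$. Then
\begin{equation}
2|\Pi\chi|^2\le2|\chi|^2-\frac{2(\chi\cdot k)^2}{|k|^2}=N-\frac{(\sum_ik_i)^2}{\sum_ik_i^2},
\end{equation}
which proves Eq.~(\ref{res1}).

\section{Linear spectrum: wires with pinned phases}
To see that Eq.~(\ref{bound}) cannot be improved, we use the bosonized equations of motion. Write $\psi_a\propto e^{i\vartheta_a}$ and $\rho_a=s_a\partial_x\vartheta_a/2\pi$. Forward scattering is described by the energy density $\frac12\sum M_{ab}(x)\rho_a\rho_b$. The positive matrix $M(x)$ is arbitrary in the wire and equals ${\rm diag}(2\pi v_a)$ in the leads. A process $\ell$ adds a term proportional to $\cos(\ell\cdot\vartheta)$.

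A set of such phases can be pinned along the wire only if they commute \cite{Haldane}:
\begin{equation}
\sum_as_a\ell_a\ell_a'=0\quad\mbox{for all }\ell,\ell'\in\mathcal L .
\label{null}
\end{equation}
We take the limit of strong pinning, in which there are no phase slips. In terms of the local potentials $\mu_a(x)=\sum_bM_{ab}\rho_b$, the equations of motion are
\begin{equation}
\partial_t\rho_a+\frac{s_a}{2\pi}\partial_x\mu_a=\sum_\ell\ell_a\Gamma_\ell(x),\qquad
\partial_t(\ell\cdot\vartheta)=-\ell\cdot\mu ,
\label{eom}
\end{equation}
where $\Gamma_\ell$ is the local rate of the process $\ell$.

Consider a steady state. Let $\mu^{\rm in}=V\chi$ and $\mu^{\rm out}$ be the potentials of the branches entering and leaving the wire. Integrating the first equation gives $\mu^{\rm out}-\mu^{\rm in}=2\pi r\in\mathcal L$. By Eq.~(\ref{null}), $\ell\cdot\mu$ does not depend on $x$, and by the second equation it vanishes where the phase is pinned. Adding its values at the two ends shows that $\mu^{\rm out}+\mu^{\rm in}\perp\mathcal L$. Therefore $r=-V\Pi\chi/\pi$, and
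\begin{equation}
g=N-2|\Pi\chi|^2
\label{pinned}
\end{equation}
for every $M(x)$. {\it A pinned wire lies exactly on the lower bound.}\footnote{If $\mathcal L$ violates Eq.~(\ref{null}), the bound is reached by one strong cosine located at a point, with $\ell$ an integer multiple of the rational vector $\Pi\chi$. A point cosine needs no commutation condition. Its phase obeys the second of Eqs.~(\ref{eom}) with $\mu$ averaged over the two sides, which again gives $\ell\cdot(\mu^{\rm out}+\mu^{\rm in})=0$.}

We next find all values of Eq.~(\ref{pinned}) allowed by Eq.~(\ref{null}). Split each vector into its right- and left-moving halves, and let ${\bf 1}=(1,\dots,1)\in\mathbb R^N$. By Eq.~(\ref{null}), an orthonormal basis of $\mathcal L$ has the form $(e_j,e_j')/\sqrt2$ with orthonormal $e_j$. Charge conservation gives ${\bf 1}\cdot e_j'=-{\bf 1}\cdot e_j$, so $2|\Pi\chi|^2=\sum_j({\bf 1}\cdot e_j)^2$. Let $z$ be the component of ${\bf 1}$ orthogonal to all $e_j$. The span of the $e_j$ has an integer basis, and thus
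\begin{equation}
g=z\cdot z=z\cdot{\bf 1},\qquad z\in\mathbb Q^N .
\label{sphere}
\end{equation}

Conversely, every solution of Eq.~(\ref{sphere}) is realized by at most one process, $\ell=(e,-e)$, with $e$ an integer multiple of ${\bf 1}-z$. For commensurate Fermi momenta, the choice $z_i=k_i\sum_jk_j/\sum_jk_j^2$ conserves momentum and gives the fraction in Eq.~(\ref{res1}).

Put $z=(g/N){\bf 1}+z_\perp$. A rational $g$ is possible exactly when $g(N-g)/N$ is the squared length of a rational vector $z_\perp$ orthogonal to ${\bf 1}$. This space has rational orthogonal bases with squared lengths $(2)$ for $N=2$ and $(2,6)$ for $N=3$. For $N=4$ the vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$ give $(4,4,4)$. For $N\ge5$ we use the fact that a positive definite rational quadratic form in four or more variables represents every positive rational number \cite{Serre}. {\it A number $g\in[0,N]$ is therefore the conductance of a pinned wire if and only if it is rational and meets the following condition, with rational $X,Y,Z$:}
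\begin{equation}
\begin{array}{ll}
N=1:& g=0\ \mbox{or}\ 1,\\
N=2:& g(2-g)=X^2,\\
N=3:& 2g(3-g)=X^2+3Y^2,\\
N=4:& g(4-g)=X^2+Y^2+Z^2,\\
N\ge5:& \mbox{no condition.}
\end{array}
\label{list}
\end{equation}

For example, $g=2/5$ is allowed for $N=2$, in agreement with Ref.~\cite{SO}. The values $1/2$ and $1/6$ are not allowed even for $N=4$. For them, $g(4-g)$ equals $7$ and $23$ up to a square factor, and an integer congruent to $7$ modulo $8$ is not a sum of three rational squares \cite{Serre}. Smaller $N$ is then excluded too, because $z$ can be padded with zeros. Both values thus need five channels, where they are given by $z=(2,1,1,-1,-1)/4$ and $z=(3,2,1,-1,-3)/12$.

\section{Parabolic spectrum: wires of arbitrary length}
We now take electrons with $N$ spin components and one-particle Hamiltonian $\varepsilon=p^2/2$, in units where the mass and $k_F$ equal one. The interaction is
\begin{equation}
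W=U\int dx\,\lambda(x)\,w(x),\qquad U>0 .
\end{equation}
The operator $w(x)$ is the translate by $x$ of a fixed Hermitian, charge-conserving polynomial in the fields $\psi_\alpha(\zeta_j)$ and their adjoints. Here $\psi_\alpha(f)=\int f^*\psi_\alpha\,dx$, and the smooth functions $\zeta_j$ vanish for $|x|>b$.\footnote{Integrals of such polynomials over a bounded range of relative positions can be treated term by term. This includes any finite-range pair potential between smeared densities.} The interaction may have either sign and may depend on spin. The smooth profile $\lambda$ vanishes outside $[0,L]$, equals one on $[d,L-d]$, and is monotonic in each of the two contacts.

Initially the electrons are free. Their occupation $n(p)$ is a Fermi function with temperature $T\le1$ and chemical potential $(1\pm V)/2$ for $\pm p>0$. We take $0<V\le1/2$. The Fermi points are $p_\pm=\pm\sqrt{1\pm V}$. Below, $C$ and $c$ are positive constants that depend only on $w$, $d$ and $N$.

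\subsection*{A. Conservation laws}
Let $\hat A$ be the second-quantized form of a Hermitian, spin-independent one-particle operator $A$. Its equation of motion gives
\begin{equation}
\langle\hat A\rangle_t-\langle\hat A\rangle_t^{\rm free}=\int_0^tds\,\big\langle i[W,\hat A(t-s)]\big\rangle_s,\qquad A(\tau)=e^{i\varepsilon\tau}Ae^{-i\varepsilon\tau}.
\label{duh}
\end{equation}
The commutator acts with $A$ on one smearing function at a time. Denoting the translates of these functions by $\zeta_{j,x}$, we have
\begin{equation}
\|[W,\hat A]\|\le CU\sum_j\int_0^Ldx\,\|A\zeta_{j,x}\| .
\label{crude}
\end{equation}
For $A=\phi(p)$, the time average of $\langle i[W,\hat A]\rangle$ is thus a bounded functional of $\phi\in L^2(\sum_j|\tilde\zeta_j|^2dp)$, uniformly in $t$. (A tilde denotes the Fourier transform.) By weak compactness, every sequence $t\to\infty$ has a subsequence along which
\begin{equation}
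\frac1t\int_0^tds\,\langle i[W,\hat\phi]\rangle_s\to\int dp\,\phi(p)\,m(p)
\end{equation}
for all polynomially bounded $\phi$. The function $m(p)$ is the rate at which the wire adds electrons of momentum $p$. All limits below are taken along this subsequence, at fixed $L$. The $L$-dependent bound (\ref{crude}) serves only to justify limits.

Equations (\ref{duh}) and (\ref{crude}) also give the following rule. Let $A_t$ be uniformly bounded, and let $A_t(t-s)\to\phi(p)$ strongly when both $s$ and $t-s$ become large. Then
\begin{equation}
\frac1t\Big[\langle\hat A_t\rangle_t-\langle\hat A_t\rangle_t^{\rm free}\Big]\to\int dp\,\phi\,m .
\label{rule}
\end{equation}
For the step function $A=\theta(x)$ we have $A(\tau)=\theta(x+p\tau)\to\theta(p)$. The time-averaged current is therefore
\begin{equation}
I=I_0+\int_0^\infty m\,dp,\qquad I_0=\frac{N}{2\pi}\int p\,n\,dp=\frac{NV}{2\pi}+O(T^2).
\label{I}
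\end{equation}

Charge and energy are conserved, and $W$ is bounded. Momentum changes only where $\lambda$ varies. Hence
\begin{equation}
\int m\,dp=\int p^2m\,dp=0,\qquad
\int p\,m\,dp=F\equiv-U\lim\int dx\,\lambda'(x)\,\overline{\langle w(x)\rangle},
\label{cons}
\end{equation}
where the bar is the time average over $[0,t]$. The quantity $F$ is the force exerted by the contacts.

\subsection*{B. Excitations of the moving Fermi sea}
We measure excitations from the Fermi sea $n_0(p)$ that fills $p_-<p<p_+$. This is the ground state for the dispersion $\xi(p)=(p-p_+)(p-p_-)/2$. Define the incoming and outgoing fluxes of excitations by
\begin{equation}
J_{\rm in}=\frac{N|p|}{2\pi}\,|n-n_0|,\qquad J_{\rm out}=J_{\rm in}+m\,{\rm sgn}\,\xi .
\end{equation}

The three points $p_-,0,p_+$ cut the momentum axis into four intervals. Let $\tilde f$ be smooth, rapidly decreasing and supported inside one of them. Put $a(f)=\psi(f)$ if $\xi>0$ there, and $a(f)=\psi^\dagger(f)$ otherwise. Let $Q(f)=\sum_\alpha a_\alpha^\dagger(f)a_\alpha(f)$, and let $f_\tau=e^{-i\varepsilon\tau}f$ be the freely moving packet. Then
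\begin{equation}
\langle Q(f_\tau)\rangle_0=\int dp\,\frac{|\tilde f|^2}{|p|}J_{\rm in},\qquad
\frac1t\int_0^td\tau\,\langle Q(f_\tau)\rangle_t\to\int dp\,\frac{|\tilde f|^2}{|p|}J_{\rm out}.
\label{beams}
\end{equation}
The first relation is immediate. The second is Eq.~(\ref{rule}) for $A_t=\int_0^td\tau\,|f_\tau\rangle\langle f_\tau|$. Indeed, $A_t(t-s)$ is the same integral taken from $s-t$ to $s$, and it increases strongly to $|\tilde f(p)|^2/|p|$.

Since $Q\ge0$, Eq.~(\ref{beams}) shows that $J_{\rm out}\ge0$. In particular, $|m|\le J_{\rm in}+J_{\rm out}$. The incoming excitations are thermal, so $\int|\xi|J_{\rm in}dp\le CT^2$. Equation (\ref{cons}) gives $\int\xi m\,dp=-(p_++p_-)F/2$. The total energy flux of excitations therefore obeys
\begin{equation}
\mathcal E\equiv\int dp\,|\xi|\,(J_{\rm in}+J_{\rm out})\le C(T^2+|F|).
\label{E}
\end{equation}

The momentum balance can be rewritten as
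\begin{equation}
F=(p_+-p_-)(I-I_0)+\int dp\,(p-p_{{\rm sgn}\,p})\,m .
\end{equation}
Because $|p-p_{{\rm sgn}\,p}|\le C|\xi|$, the last integral is at most $C\mathcal E$ in magnitude. We arrive at the precise form of Landau's argument:
\begin{equation}
|I-I_0|\le C(T^2+|F|).
\label{IF}
\end{equation}
The obvious estimate $|F|\le2U\|w\|$ already makes this independent of $L$. To exclude a renormalization by $K$, we must show that $F$ has no term of first order in $U$.

\subsection*{C. State of the electrons at a contact}
We treat the left contact; the right one is its mirror image. The idea is that a wave packet at the contact has just come from the lead or is about to enter it. In either case, Eq.~(\ref{beams}) controls its occupation.

We first need a commutator bound. One has $[W,\psi_\alpha(f)]=U\sum_j\int dx\,c_j(x)O_j(x)$, where $c_j=\lambda\langle f|\zeta_{j,x}\rangle$. The bounded operators $O_j(x)$ are odd in the fields and supported within $b$ of $x$. They anticommute at distances larger than $2b$. Hence $B=\int c_jO_j\,dx$ satisfies $B^\dagger B\le\{B^\dagger,B\}\le C\int|c_j|^2dx$, and
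\begin{equation}
\|[W,\psi_\alpha(f)]\|\le CU\Big(\int_{-b}^\infty dx\,|f|^2\Big)^{1/2}
\label{comm}
\end{equation}
for every $L$.

Next we divide momentum space into shells. For $\Delta=1,\frac12,\frac14,\dots,\Delta_0$, let $\eta_\Delta(p)$ be a sum of three rescaled smooth bumps. It equals one within $\Delta/10$ of $p_-,0,p_+$ and vanishes beyond $\Delta/5$. Write
\begin{equation}
1=\eta_{\Delta_0}+\sum_{\Delta_0\le\Delta\le1/2}(\eta_{2\Delta}-\eta_\Delta)+(1-\eta_1).
\label{part}
\end{equation}
We call the first term the core, and count the last as the shell $\Delta=1$. Let $f$ be the part of $\zeta_{j,x_0}$, with $0\le x_0\le d$, that lies in the shell $\Delta$ and in one of the four intervals. On its support,
\begin{equation}
|p|\ge c\Delta,\qquad |\tilde f|^2/|p|\le C|\xi|/\Delta .
\label{shell}
\end{equation}

Choose the sign of $\tau$ so that $p\tau\le0$, which moves the packet into the lead. With $y=x+b\ge0$,
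\begin{equation}
f_\tau(x)=\int\frac{dp}{2\pi}\,\big[\tilde f(p)e^{-ipb}\big]\,e^{i(py-p^2\tau/2)} .
\end{equation}
The $n$th derivative of the bracket is $O(\Delta^{-n})$. The bracket has support of width $O(\Delta)$, or decreases rapidly if $\Delta=1$. The phase has first derivative $y+|p\tau|\ge y+c\Delta|\tau|$ and second derivative $-\tau$. Two integrations by parts give
\begin{equation}
|f_\tau(x)|\le C\Delta\,(1+\Delta y+\Delta^2|\tau|)^{-2}.
\label{decay}
\end{equation}
Inserting this in Eq.~(\ref{comm}) and integrating over the half-line of $\tau$, we find
\begin{equation}
\int d\tau\,\|[W,a(f_\tau)]\|\le CU\int_0^\infty\frac{\Delta^{1/2}\,d\tau}{(1+\Delta^2\tau)^{3/2}}\le CU\Delta^{-3/2}.
\label{cook}
\end{equation}

Consider the Heisenberg operator $a(f_\tau)$ at time $s+\tau$. The free motion cancels in its derivative with respect to $\tau$, leaving only the commutator with $W$. This operator therefore differs from $a(f)$ at time $s$ by at most $CU\Delta^{-3/2}$ in norm.

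For $p>0$ we choose $\tau=-s$ and use the first of Eqs.~(\ref{beams}). For $p<0$ we choose $\tau=t-s$ and use the second. Averaging over $s$ and applying Eq.~(\ref{shell}), we obtain in both cases
\begin{equation}
\limsup\ \overline{\langle Q(f)\rangle}^{\,1/2}\le C\Big[(\mathcal E/\Delta)^{1/2}+U\Delta^{-3/2}\Big].
\label{local}
\end{equation}

\subsection*{D. Force exerted by the contacts}
We normal order $w(x)$ with respect to the sea $n_0$. The constant term does not depend on $x$, so it drops out of $F$ because $\int\lambda'dx=0$. Every other term is a product of at least two operators $a^\dagger$ or $a$, with the annihilators on the right.

Decompose each factor with Eq.~(\ref{part}). The term containing only cores has norm at most $C\Delta_0$. Group the remaining terms by their largest shell $\Delta$ and by the first factor that belongs to this shell. If that factor is an annihilator, anticommute it to the far right; if it is a creator, move it to the far left. The other factors, of which there is at least one, contain only the core and shells up to $\Delta$. Each has norm at most $C\Delta^{1/2}$.

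By the Schwarz inequality, the expectation of such a group is bounded by a few terms $C\Delta^{1/2}\langle Q(f)\rangle^{1/2}$, one for each interval. Averaging over time and using Eq.~(\ref{local}) with $\int|\lambda'|dx=2$, we get
\begin{equation}
|F|\le CU\Big[\Delta_0+\sum_{\Delta\ge\Delta_0}\Big(\sqrt{\mathcal E}+\frac U\Delta\Big)\Big].
\label{sum}
\end{equation}

For $U\le1/4$, take $\Delta_0$ within a factor of two of $\sqrt U$. With Eq.~(\ref{E}), this gives
\begin{align}
|F|&\le CU^{3/2}+CU\ln(1/U)\sqrt{T^2+|F|}\nonumber\\
&\le CU^{3/2}+CU^2\ln^2(1/U)+\tfrac12(T^2+|F|).
\end{align}
Thus $|F|\le C(U^{3/2}+T^2)$. For $U>1/4$ the same follows from $|F|\le2U\|w\|$. Equations (\ref{I}) and (\ref{IF}) now show that {\it every long-time limit point of the average current satisfies}
\begin{equation}
\Big|I-\frac{NV}{2\pi}\Big|\le C\,(U^{3/2}+T^2),
\label{final}
\end{equation}
{\it with $C$ independent of $L$, $U$, $V$ and $T$.} This is Eq.~(\ref{res2}).

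The power $3/2$ comes from the slow states near $p=0$. Suppose that the interaction vanishes at the band bottom, $\tilde\zeta_j(0)=0$. The shells near $p=0$ then carry an extra factor $\Delta$. The shells near $p_\pm$ move at a speed of order one, so for them $\Delta^2|\tau|$ in Eq.~(\ref{decay}) may be replaced by $\Delta|\tau|$. In both cases the bound (\ref{cook}) becomes $CU\Delta^{-1/2}$, and $U/\Delta$ in Eq.~(\ref{sum}) becomes $U$. Taking $\Delta_0\approx U\le1/4$, we find
\begin{equation}
\Big|I-\frac{NV}{2\pi}\Big|\le C\,\big[U^2\ln^2(1/U)+T^2\big].
\end{equation}
The dependence on $U$ is now optimal up to the logarithm, because a quadratic $w$ generically reflects electrons with a probability of order $U^2$.

\section{Discussion and conclusions}
Sections II and III give the exact reach of the Maslov--Stone result for a linear spectrum. For a given set of allowed processes, $g$ is independent of their strength if and only if they conserve the chiral charge. Otherwise it is confined to the interval (\ref{bound}), whose ends do not depend on the interactions. The interval is proved for the fermion Hamiltonian. That its lower end is reached, and the list (\ref{list}), are statements about the strong-pinning limit of the bosonized model.

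These results restrict explanations of the plateaus in Ref.~\cite{Kumar}. With Fermi points $\pm k_i$ and free leads, no momentum-conserving processes in the model of Sec.~II can give $g<1$, whatever their order or strength. If Umklapp processes are admitted, two channels can give $2/5$, but a pinned wire with $g=1/2$ or $1/6$ needs at least five.

Section IV shows that the quantization survives band curvature, spin, and collisions of all orders in a weakly interacting wire. The length may exceed the equilibration length, or the correlation length of a spin gap. No finite order of perturbation theory describes the interior of such a wire, and the proof requires no description of it.

Equation (\ref{final}) is useful only at weak coupling and finite bias, and it does not determine the linear conductance. Some restriction of this kind is expected for a bound uniform in $L$, since repulsion enhances the reflection from a non-adiabatic contact at the lowest energies \cite{KF}. We have not shown that the error vanishes at fixed $U$ when the contacts are made smooth. By Eq.~(\ref{IF}), which holds at any coupling, it would be enough at $T=0$ to show that smooth contacts exert a vanishing force.

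\end{document}
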